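\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dir}{\mathsf{dir}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\tO}{\widetilde O}

\title{Minimum Convex Decomposition of a Simple Polygon\\ in Truly Sub-Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{minimum convex decomposition} problem, a simple polygon with $n$ vertices must be cut along diagonals into as few convex pieces as possible. The fastest known algorithm takes $O(n^3)$ time in the worst case [Keil and Snoeyink, IJCGA 2002]. It saves a logarithmic factor over a dynamic program from 1985, and the exponent has not changed since then.

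We give a deterministic algorithm with running time $O(n^{(3+\omega)/2+\eps})\le O(n^{2.686})$, where $\omega$ is the exponent of matrix multiplication. For arbitrary costs on the diagonals, such as their lengths, we obtain $O(n^{2.993})$ time. The best previous bound we know for minimum total length is quartic.

We follow the approach that broke the cubic barrier for tree edit distance [Mao, FOCS 2021]. We maximize the number of pieces saved relative to a triangulation, and these savings form a monotone matrix. A new dynamic program over a hierarchy of edge directions, together with a decomposition of its transitions, then reduces the problem to monotone max-plus products.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Many geometric tasks are easy on convex polygons and hard on general ones. A standard remedy is to cut a polygon into convex pieces and to treat each piece separately. Doing so with the fewest pieces is one of the oldest optimization problems in computational geometry, with uses in pattern recognition, graphics and motion planning; see the survey by Keil \cite{Kei00}.

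We study the version in which the input is a simple polygon and every cut is a \emph{diagonal}, a segment that joins two vertices through the interior. Thus no new vertices (\emph{Steiner points}) are created. We write $n$ for the number of vertices and $r$ for the number of reflex vertices, which can be $\Theta(n)$.

\paragraph{Previous results.} Table \ref{table:history} summarizes the history. Greene \cite{Gre83} solved the problem in $O(n^2r^2)$ time, and Keil \cite{Kei85} in $O(nr^2\log n)$ time. Keil and Snoeyink \cite{KS02} removed the logarithmic factor and showed how to shrink the input when $r$ is small. Their bound is still quoted as the best known \cite{HPSWW26}. When a constant fraction of the vertices is reflex, all these bounds are at least cubic.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Runtime & In terms of $n$ & Authors & Year\\
\hline
$O(n^2r^2)$ & $O(n^4)$ & Greene \cite{Gre83} & 1983\\
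$O(nr^2\log n)$ & $O(n^3\log n)$ & Keil \cite{Kei85} & 1985\\
$O(n+r^2\min(r^2,n))$ & $O(n^3)$ & Keil and Snoeyink \cite{KS02} & 2002\\
$O(n^{(3+\omega)/2+\eps})$ & $O(n^{2.686})$ & \textbf{This paper} & \\
\hline
\end{tabular}
\caption{Algorithms for minimum convex decomposition by diagonals}\label{table:history}
\end{table}

A weighted variant asks for the convex decomposition whose diagonals have the least total length. The best bound we know for it is $O(n^2r^2)$, by an adaptation of Greene's algorithm (see \cite{Kei00}).

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, a deterministic algorithm finds a convex decomposition of a simple $n$-gon with the fewest pieces in $O(n^{(3+\omega)/2+\eps})$ time.
\end{theorem}

With $\omega<2.3714$ \cite{ADVXXZ25} the time is $O(n^{2.686})$. The recently announced bound $\omega\le 9/4$ \cite{Ope26} lowers the exponent to $2.625+\eps$. To our knowledge this is the first truly sub-cubic\footnote{That is, $O(n^{3-\delta})$ for a constant $\delta>0$. The notation $\tO$ hides powers of $\log n$.} algorithm for the problem. With the first of these values of $\omega$, it beats the bound of Keil and Snoeyink whenever $r\ge n^{0.843}$. Their algorithm remains faster for small $r$.

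Our dynamic program also handles weights.

\begin{theorem}\label{thm:weighted}
Given a simple $n$-gon and a real cost for each diagonal, a convex decomposition of minimum total cost can be found deterministically in $O(n^3)$ time without fast matrix multiplication, and in $O(n^{2.993})$ time with it.
\end{theorem}

We work on the real RAM. Coordinates are used only to test the signs of constant-degree polynomials, and collinear vertices are allowed.

\subsection{Related research}

Hertel and Mehlhorn \cite{HM83} showed that deleting unnecessary diagonals from a triangulation gives a 4-approximation. For polygons with holes the exact problem is NP-hard \cite{Kei85}. Allowing Steiner points gives a different problem, which Chazelle and Dobkin \cite{CD85} solved in $O(n+r^3)$ time. We do not improve their bound.

Bringmann, Grandoni, Saha and Vassilevska Williams \cite{BGSV16} used structured max-plus products to obtain sub-cubic algorithms for RNA folding and language edit distance. Mao \cite{Mao21} did the same for unweighted tree edit distance, whose exponent is now $(3+\omega)/2$ \cite{NPSVXY25}. The product we need was developed by Chi, Duan, Xie and Zhang \cite{CDXZ22}, extended by D\"urr \cite{Dur23}, and derandomized by Jin, Park, Saha and Xu \cite{JPSX26}.

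Very recently, unstructured max-plus products were also shown to be truly sub-cubic \cite{AV26,EZ26}, with exponents slightly below 3. This does not by itself speed up the known algorithms for convex decomposition, whose transitions involve angle conditions. Theorem \ref{thm:weighted} rests on a reduction that removes these conditions.

\subsection{Technique overview}

\paragraph{From pieces to savings.} The starting point is Mao's idea \cite{Mao21} of subtracting the objective from a trivial upper bound, so that the tables of the dynamic program become monotone. For edit distance the trivial solution deletes everything. For us it is a triangulation.

The minimum number of pieces of the subpolygon $v_i,\dots,v_j$ is an awkward quantity. It is defined only when $v_iv_j$ is a diagonal or an edge. A new vertex may raise it, but may also lower it by resolving many reflex vertices at once. We consider instead the number of pieces \emph{saved} relative to a triangulation. Savings extend to a matrix $s$ defined on all pairs $i\le j$, with entries in $[0,n]$ and
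\[
s(i,k)+s(k,j)\le s(i,j).
\]
In particular, the rows of $s$ are monotone.

\paragraph{Convexity with few states.} The piece that contains $v_iv_j$ is bounded by a chain of segments whose directions are sorted. To join two chains we must compare the last direction of one with the first direction of the other. Storing these directions would need too many states.

We instead build a balanced binary tree on the directions and always split a chain where this tree splits. A chain is then described by an arc of the tree, or by the complement of one. There are up to $\Theta(n^2)$ arcs, but the segment between the ends of a chain has its direction in the describing arc. So only $O(\log n)$ descriptions are relevant to any pair $(i,j)$.

\paragraph{Reduction to monotone products.} Each description has its own table, which is sparse and not monotone. Two observations let us multiply these tables quickly. First, every entry used by an optimal solution is within $6$ of the corresponding entry of $s$. We can therefore make each table follow $s$, at the price of a constant additive error that is easy to undo. Second, the pairs relevant to a table form a two-dimensional dominance relation. Hence a product of two tables splits into dense rectangular products whose total size is nearly the number of relevant pairs. Valiant's recursion \cite{Val75} orders the products so that their inputs are ready in time.

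\subsection{Organization}

Section \ref{sec:prelim} gives definitions and the two product algorithms we cite. Section \ref{sec:review} discusses the earlier methods closest to ours. Section \ref{sec:algorithm} proves both theorems, and Section \ref{sec:future} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex decomposition related definitions}

Let $P$ be a simple polygon with vertices $v_1,\dots,v_n$ in counterclockwise order. A \emph{diagonal} is a segment between two vertices whose relative interior lies in the interior of $P$. A \emph{convex decomposition} is a set of non-crossing diagonals that cuts $P$ into pieces with all interior angles at most $\pi$.

A pair $(i,j)$ with $i<j$ is a \emph{link} if $v_iv_j$ is an edge or a diagonal. A link passes through no third vertex. If $(i,j)$ is a link and $j>i+1$, then $v_i,\dots,v_j$ bound a simple polygon $P_{ij}\subseteq P$. Its edges and diagonals are the links $(x,y)$ with $i\le x<y\le j$. Note that $P_{1n}=P$.

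For $i\ne j$, let $\dir(i,j)\in[0,2\pi)$ be the direction of $v_j-v_i$. Let $D$ be the set of these directions. By a radial sweep around each vertex and by sorting (see \cite{BCKO08}), we compute in $O(n^2\log n)$ time all links, the sorted set $D$, and for each $i\neq j$ the vertex nearest to $v_j$ in direction $\dir(j,i)$.

\begin{definition}[Paths]
A \emph{path} from $i$ to $j$ is a sequence $i=i_0<i_1<\dots<i_t=j$ with $t\ge1$ in which consecutive pairs are links. The link $(x,y)$ has direction $\dir(x,y)$. A path is \emph{straight} if all its links have the same direction. We write $\rho(\sigma)$ for the number of maximal straight subpaths of a path $\sigma$.
\end{definition}

Let $(i,j)$ be a link, and let $\sigma$ be a path from $i$ to $j$ with at least two links. Then $\sigma$ and the \emph{closing edge} from $v_j$ to $v_i$ bound a counterclockwise simple polygon $R_\sigma$. The rest of $P_{ij}$ consists of the polygons $P_{xy}$, for the links $(x,y)$ of $\sigma$ with $y>x+1$. We call $\sigma$ a \emph{face path} of $(i,j)$ if $R_\sigma$ is convex.

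\paragraph{Costs and weights.} Each link $(i,j)$ with $j>i+1$ has a cost $c(i,j)$. The value of $c(1,n)$ does not affect which decomposition of $P$ is optimal. Let $\kappa(i,j)$ be $c(i,j)$ plus the minimum cost of a convex decomposition of $P_{ij}$, and let $\kappa(i,i+1)=0$. In the \emph{unit-cost case} all costs are $1$. Then $\kappa(i,j)$ is the minimum number of pieces of $P_{ij}$.

\begin{definition}[Weight]
The \emph{weight} of a link is $w(i,j)=j-i-\kappa(i,j)$. The weight $w(\sigma)$ of a path is the sum of the weights of its links.
\end{definition}

A convex decomposition of $P_{ij}$ consists of the piece that contains $v_iv_j$ and of decompositions of the polygons left over. Hence $w(i,i+1)=1$, and for every other link
\begin{equation}\label{eq:w}
w(i,j)=\max\{w(\gamma): \gamma \text{ is a face path of }(i,j)\}-c(i,j).
\end{equation}
A face path that attains the maximum is \emph{optimal}. A simple polygon with $m$ vertices can be triangulated into $m-2$ triangles, so $w(i,j)\ge1$ in the unit-cost case.

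Let $\str(i,j)$ be the weight of the straight path from $i$ to $j$, or $-\infty$ if there is none. Such a path is unique, since it must visit every vertex on the segment $v_iv_j$. If $v_k$ is the vertex nearest to $v_j$ in direction $\dir(j,i)$, then
\begin{equation}\label{eq:str}
\str(i,j)=\begin{cases}
w(i,j)&\text{if $(i,j)$ is a link},\\
\str(i,k)+w(k,j)&\text{if $i<k<j$ and $(k,j)$ is a link},\\
-\infty&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Matrix-related definitions and results}

The \emph{max-plus product} of two matrices is given by $(A\star B)_{ij}=\max_k(A_{ik}+B_{kj})$. A matrix is \emph{row-monotone} if each row is non-decreasing.

\begin{theorem}[{\cite[Theorem 1.1]{JPSX26}}, square case]\label{thm:monotone}
Fix $\mu,\delta>0$. Let $A$ and $B$ be $d\times d$ integer matrices, where $B$ is row-monotone and has entries of absolute value $O(d^\mu)$. Then $A\star B$ can be computed deterministically in $O(d^{(2+\omega+\mu)/2+\delta})$ time.
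\end{theorem}

The original statement concerns min-plus products and entries in $\{1,\dots,d^\mu\}$. To obtain ours, negate both matrices, reverse the columns of $B$, shift its entries, and increase $\mu$ slightly.

\begin{theorem}[{\cite[Theorem 1.1]{EZ26}}]\label{thm:real}
The max-plus product of two $d\times d$ real matrices can be computed deterministically in $O(d^{\eta})$ time, where $\eta=2.9929729$.
\end{theorem}

We use Theorem \ref{thm:real} only for the second bound in Theorem \ref{thm:weighted}.

\section{Review of previous algorithms}\label{sec:review}

\paragraph{Keil's algorithm and its refinement.} Keil \cite{Kei85} solves the subpolygons $P_{ij}$ from small to large. Their optimal values alone are not enough, because the piece that contains $v_iv_j$ may later be extended across that segment. Whether this is possible depends on its angles at $v_i$ and $v_j$. Keil shows that it suffices to keep optimal decompositions, and among them those whose pair of angles is not dominated. Keil and Snoeyink \cite{KS02} maintain these pairs in stacks and grow each piece one triangle at a time.

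\paragraph{The obstacle to matrix multiplication.} In this scheme a subproblem stores a list of angle pairs. A transition through a vertex $v_k$ compares such a list with the shape of the triangle $v_iv_kv_j$. This is not a sum of one number attached to $(i,k)$ and one attached to $(k,j)$.

\paragraph{Relation to our algorithm.} We keep a version of Keil's principle that only nearly optimal partial solutions matter (Lemma \ref{lem:window}), but we discard the angle pairs. We view a convex polygon as a sequence of edges sorted by direction, a classical device in convex polygon problems (see, e.g., \cite{EORW92}).

Our recurrence then resembles parsing with a scored grammar. Valiant \cite{Val75} reduced parsing to matrix products, and Bringmann et al.\ \cite{BGSV16} treated scores with bounded differences. Those results assume a grammar of constant size. Ours has up to $\Theta(n^2)$ symbols and its tables do not have bounded differences. We reuse Valiant's order of evaluation, in a form close to Okhotin's \cite{Okh14}, and supply new products.

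\section{Our algorithm}\label{sec:algorithm}

Section \ref{sec:cubic} presents the dynamic program, evaluates it in cubic time, and proves the properties of savings. Section \ref{sec:main} groups the transitions into blocks and derives Theorem \ref{thm:main}. Section \ref{sec:block} carries out one block transition, using a product routine from Section \ref{sec:mul}. Section \ref{sec:costs} returns to general costs.

\subsection{A new cubic algorithm}\label{sec:cubic}

\subsubsection{Our dynamic programming scheme}

Build a balanced binary tree whose leaves are the elements of $D\cap[0,\pi)$ in increasing order, and another one for $D\cap[\pi,2\pi)$. An \emph{arc} is a node of either tree, identified with the set of leaves below it. A non-leaf arc $I$ has an earlier child $I_0$ and a later child $I_1$. We write $\theta$ for the leaf $\{\theta\}$.

Every direction lies in $O(\log n)$ arcs. Every arc spans an angle less than $\pi$, which has the following consequence.
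\begin{itemize}
\item[($*$)] A non-empty sum of non-zero vectors with directions in an arc $I$ is non-zero. If it equals $v_y-v_x$, then $\dir(x,y)\in I$.
\end{itemize}

\begin{definition}[Types]
Let $I$ be an arc and $\theta\in D$.
\begin{itemize}
\item A path has type $\In_I$ if its directions lie in $I$ and are non-decreasing.
\item A path has type $\Out_I$ if its directions lie in $D\setminus I$ and are non-decreasing in the counterclockwise order that starts just after $I$.
\item A path has type $\Cl_\theta$ if it is a path of type $\Out_\theta$, preceded and followed by zero or more links of direction $\theta$.
\end{itemize}
At a pair $i<j$, the type $\In_I$ is \emph{active} if $\dir(i,j)\in I$, the type $\Out_I$ is active if $\dir(j,i)\in I$, and the type $\Cl_\theta$ is active if $\dir(j,i)=\theta$.
\end{definition}

The $O(\log n)$ types active at $(i,j)$ form its \emph{ladder}, in the following order $\preceq$. First come the types $\In_I$, from the leaf $\dir(i,j)$ up to its root. Next come the types $\Out_I$, from the other root down to the leaf $\dir(j,i)$. Last comes $\Cl_{\dir(j,i)}$.

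By the definitions, a path that has some type on the ladder also has all later types. At the step between the two trees, note that $\In$ of one root and $\Out$ of the other describe the same paths.

We use the following \emph{rules}, for every non-leaf arc $I$ and every $\theta\in D$:
\begin{gather*}
\In_I\to\In_{I_0}\,\In_{I_1},\qquad
\Out_{I_0}\to\In_{I_1}\,\Out_I,\qquad
\Out_{I_1}\to\Out_I\,\In_{I_0},\\
\Cl_\theta\to\In_\theta\,\Cl_\theta,\qquad
\Cl_\theta\to\Cl_\theta\,\In_\theta.
\end{gather*}
For each rule $X\to YZ$, a path of type $Y$ followed by a path of type $Z$ has type $X$. Each type occurs in $O(1)$ rules.

The scheme takes as a parameter a function $\clip_{ij}$ for every pair, with $\clip_{ij}(z)\le z$. The cubic algorithm uses the identity. For $X$ active at $(i,j)$, define by induction on $j-i$
\begin{align}
H_X(i,j)&=\max_{X\to YZ}\ \max_{i<k<j}\ \bigl(G_Y(i,k)+G_Z(k,j)\bigr),\label{eq:H}\\
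G_X(i,j)&=\clip_{ij}\Bigl(\max\Bigl\{\str(i,j),\ \max_{X'\preceq X}H_{X'}(i,j)\Bigr\}\Bigr).\label{eq:G}
\end{align}
Empty maxima are $-\infty$, and $G_X(i,j)=-\infty$ if $X$ is not active. Let $H(i,j)$ be the maximum of $H_X(i,j)$ over the ladder.

\subsubsection{Correctness and cubic running time}

\begin{lemma}\label{lem:face}
Let $(i,j)$ be a link and $\theta=\dir(j,i)$. A path $\sigma$ from $i$ to $j$ with at least two links is a face path if and only if it has type $\Cl_\theta$.
\end{lemma}
\begin{proof}
Read the edges of $R_\sigma$ starting from the closing edge. If $R_\sigma$ is convex, their directions go monotonically once around the circle, which gives type $\Cl_\theta$.

Conversely, type $\Cl_\theta$ says that the directions go monotonically once around the circle. Suppose some step between consecutive directions were at least $\pi$. Then all edge vectors would lie in a closed half-plane. As they sum to zero, they would all be parallel, which is impossible for a simple polygon. So the boundary of the simple polygon $R_\sigma$ never turns right, and $R_\sigma$ is convex.
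\end{proof}

\begin{lemma}\label{lem:sound}
If $(i,j)$ is a link and $H(i,j)>-\infty$, then $(i,j)$ has a face path of weight at least $H(i,j)$.
\end{lemma}
\begin{proof}
We show by induction on $y-x$ that every finite value $G_X(x,y)$ or $H_X(x,y)$ is at most the weight of some path of type $X$ from $x$ to $y$, and that for $H_X$ this path has at least two links. For (\ref{eq:H}), concatenate the paths for the two summands. For (\ref{eq:G}), the straight path has the first type on the ladder, paths inherit later types, and clipping does not increase values.

The path obtained for $H(i,j)$ thus has type $\Cl_{\dir(j,i)}$ and at least two links. Apply Lemma \ref{lem:face}.
\end{proof}

Say that a face path \emph{survives} if each of its subpaths $\sigma$, from $x$ to $y$, satisfies $\clip_{xy}(z)\ge w(\sigma)$ for all $z\ge w(\sigma)$.

\begin{lemma}\label{lem:complete}
If a face path $\gamma$ of $(i,j)$ survives, then $H(i,j)\ge w(\gamma)$.
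\end{lemma}
\begin{proof}
Let $\theta=\dir(j,i)$. For an arc $I\not\ni\theta$, let $\gamma_I$ consist of the links of $\gamma$ with direction in $I$. For an arc $I\ni\theta$, let $\gamma^I$ consist of those with direction outside $I$. The edges of $R_\gamma$ are sorted by direction, so these are contiguous parts of $\gamma$. The edge vectors of $R_\gamma$ sum to zero, so $\gamma^I$ is non-empty by ($*$). Write $\gamma=\alpha\gamma^\theta\beta$, where $\alpha$ and $\beta$ are empty or straight with direction $\theta$.

An \emph{item} is one of the following pairs of a non-empty subpath and a type:
\begin{gather*}
(\gamma_I,\In_I),\quad(\alpha,\In_\theta),\quad(\beta,\In_\theta),\quad(\gamma^I,\Out_I),\\
(\gamma^\theta,\Cl_\theta),\quad(\gamma^\theta\beta,\Cl_\theta),\quad(\gamma,\Cl_\theta).
\end{gather*}
The type of an item is active at the endpoints $(x,y)$ of its path. For $\In$ types, apply ($*$) to the links of the path. For the other types, apply ($*$) to the remaining edges of $R_\gamma$, which include the closing edge and sum to $v_x-v_y$.

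We claim that each item $(\sigma,X)$ satisfies one of the following.
\begin{itemize}
\item[(a)] The path $\sigma$ is straight.
\item[(b)] The pair $(\sigma,X')$ is an item, where $X'$ comes just before $X$ on the ladder.
\item[(c)] There are a rule $X\to YZ$ and items $(\sigma_1,Y)$, $(\sigma_2,Z)$ with $\sigma=\sigma_1\sigma_2$.
\end{itemize}
Items whose type is $\In$ of a leaf satisfy (a). For a non-leaf arc $I$ we have
\[
\gamma_I=\gamma_{I_0}\gamma_{I_1}\ \text{ if }\theta\notin I,\qquad
\gamma^{I_0}=\gamma_{I_1}\gamma^I\ \text{ if }\theta\in I_0,\qquad
\gamma^{I_1}=\gamma^I\gamma_{I_0}\ \text{ if }\theta\in I_1.
\]
Each identity gives (c) if both parts are non-empty, and (b) otherwise. If $I$ is the root containing $\theta$ and $J$ is the other root, then $\gamma^I=\gamma_J$, which gives (b). The item $(\gamma^\theta,\Cl_\theta)$ satisfies (b). Each of the last two items in the list either equals the item before it or satisfies (c). This proves the claim.

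We now show $G_X(x,y)\ge w(\sigma)$ for every item, by induction on the number of links. Apply (b) until (a) or (c) holds, for some type $X'\preceq X$. In case (a), $\str(x,y)=w(\sigma)$. In case (c), $H_{X'}(x,y)\ge w(\sigma)$ by induction. As $\gamma$ survives, (\ref{eq:G}) gives $G_X(x,y)\ge w(\sigma)$.

Finally, $\gamma$ is not straight. So for the item $(\gamma,\Cl_\theta)$ this process ends in case (c), and $H(i,j)\ge w(\gamma)$.
\end{proof}

By (\ref{eq:w}) and the last two lemmas, if $(i,j)$ is a link with $j>i+1$ and some optimal face path of it survives, then
\begin{equation}\label{eq:wH}
w(i,j)=H(i,j)-c(i,j).
\end{equation}

\begin{proof}[Proof of the $O(n^3)$ bound in Theorem \ref{thm:weighted}]
Let $\clip$ be the identity, so that every face path survives. Process the pairs in increasing order of $j-i$. For each pair, evaluate (\ref{eq:H}), then (\ref{eq:wH}) if it applies, then (\ref{eq:str}) and (\ref{eq:G}).

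For a triple $i<k<j$, at most five rules have all three types active. In the first three kinds of rule, $I$ must be the lowest common ancestor of, respectively, $\dir(i,k)$ and $\dir(k,j)$; $\dir(j,i)$ and $\dir(i,k)$; or $\dir(j,i)$ and $\dir(k,j)$. In the last two kinds, $\theta=\dir(j,i)$. These rules can be found in constant time \cite{HT84}. Storing each ladder as an array, we spend $O(1)$ time per triple and $O(\log n)$ further time per pair.

To output a decomposition, follow the induction in Lemma \ref{lem:sound}. It gives an optimal face path of $(1,n)$, and we recurse on the links of that path. Each step either reports a straight path or splits a path in two, and takes $O(n)$ time by trying all $k$. The pieces have $O(n)$ edges in total, so this takes $O(n^2)$ time.
\end{proof}

\subsubsection{Properties of the savings matrix}

From here until Section \ref{sec:costs}, all costs are $1$.

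\begin{definition}[Savings matrix]
Let $s(i,i)=0$. For $i<j$, let $s(i,j)$ be the maximum of $w(\sigma)-\rho(\sigma)$ over all paths $\sigma$ from $i$ to $j$.
\end{definition}

A path always exists along the boundary of $P$, so $s(i,j)$ is finite even when $v_i$ does not see $v_j$. Part (c) below explains the name: on a link, $s$ is the number of triangles in a triangulation minus the optimal number of pieces.

\begin{lemma}\label{lem:savings}
The savings matrix has the following properties.
\begin{itemize}
\item[(a)] $0\le s(i,j)\le n$, and $s(i,k)+s(k,j)\le s(i,j)$ for $i\le k\le j$. In particular, $s(i,j)$ is non-decreasing in $j$.
\item[(b)] For $i<j$, $s(i,j)=\max\{\str(i,j)-1,\ \max_{i<k<j}(s(i,k)+s(k,j))\}$.
\item[(c)] If $(i,j)$ is a link, then $s(i,j)=w(i,j)-1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each link $(x,y)$ has weight between $1$ and $y-x$. Under concatenation, $w$ is additive and $\rho$ is subadditive.

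(b) The right side is at most $s(i,j)$ by (a) and the definition. Conversely, a maximizing path is either straight, or it can be split at a vertex where its direction changes. At such a split both $w$ and $\rho$ are additive.

(c) The path with one link gives $s(i,j)\ge w(i,j)-1$. Now let $\sigma$ have at least two links. The polygon $R_\sigma$ has at most $\rho(\sigma)+1$ vertices whose angle is not $\pi$. Triangulating it with these vertices alone gives at most $\rho(\sigma)-1$ convex pieces. Add optimal decompositions of the polygons cut off by the links of $\sigma$. This shows
\[
\kappa(i,j)\le\rho(\sigma)-1+\sum_{(x,y)\in\sigma}\kappa(x,y)=\rho(\sigma)-1+(j-i)-w(\sigma),
\]
which rearranges to $w(\sigma)-\rho(\sigma)\le w(i,j)-1$.
\end{proof}

By (\ref{eq:w}) and part (c), every face path of $(i,j)$ has weight at most $s(i,j)+2$, with equality exactly for the optimal ones.

\begin{lemma}\label{lem:window}
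Let $\gamma$ be a face path of $(i,j)$, and let $\sigma$ be a subpath from $x$ to $y$. Then $w(\sigma)\le s(x,y)+4$. If $\gamma$ is optimal, then also $w(\sigma)\ge s(x,y)-6$.
\end{lemma}
\begin{proof}
Call a subpath \emph{plain} if it is straight or its endpoints form a link. If $\sigma$ is straight, then $w(\sigma)\le s(x,y)+1$. If $\sigma$ is plain but not straight, then $R_\sigma$ is convex, because its vertices are vertices of $R_\gamma$ in the same cyclic order. In that case $\sigma$ is a face path of $(x,y)$. So every plain subpath satisfies $w(\sigma)\le s(x,y)+2$.

A segment between two vertices of the convex polygon $R_\gamma$ either is a diagonal of $R_\gamma$, and hence of $P$, or coincides with one of the two boundary chains between these vertices. Therefore, if a subpath is not plain, the rest of the boundary of $R_\gamma$ is a segment.

Suppose $\sigma$ is not plain. It is not straight, so it has a vertex $v_z$ off the line $v_xv_y$. Split $\sigma$ at $z$. For each of the two parts, the rest of the boundary contains $v_x$, $v_y$ and $v_z$, so it is not a segment. Both parts are thus plain, and
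\[
w(\sigma)\le s(x,z)+s(z,y)+4\le s(x,y)+4.
\]

Now let $\gamma$ be optimal. Apply the upper bound to the parts of $\gamma$ before and after $\sigma$, where an empty part has weight $0$. By Lemma \ref{lem:savings}(a),
\[
w(\sigma)\ge s(i,j)+2-(s(i,x)+4)-(s(y,j)+4)\ge s(x,y)-6.\qedhere
\]
\end{proof}

\subsection{Main algorithm}\label{sec:main}

\subsubsection{Overview}

We run the scheme with
\[
\clip_{ij}(z)=\begin{cases}-\infty&\text{if }z<s(i,j)-6,\\ \min\{z,\ s(i,j)+4\}&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:window}, all optimal face paths survive. So (\ref{eq:wH}) holds, and $H(i,j)=s(i,j)+2$ for every link with $j>i+1$. What we gain is that
\begin{equation}\label{eq:near}
G_X(i,j)=-\infty\qquad\text{or}\qquad -6\le G_X(i,j)-s(i,j)\le4.
\end{equation}

For intervals of indices, write $U<V$ if all elements of $U$ are smaller than all elements of $V$. Let $U<V<W$. For $(i,j)\in U\times W$ and $X$ active at $(i,j)$, let $H^V_X(i,j)$ be the right side of (\ref{eq:H}) with $k$ restricted to $V$, and put
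\[
p^V(i,j)=\max_{k\in V}\bigl(s(i,k)+s(k,j)\bigr),\qquad
\widehat H^V_X(i,j)=\begin{cases}H^V_X(i,j)&\text{if }H^V_X(i,j)\ge p^V(i,j)-6,\\-\infty&\text{otherwise.}\end{cases}
\]
The \emph{block transition} $(U,V,W)$ computes all these values $p^V$ and $\widehat H^V_X$. Fix $\eps>0$ and let $\tau=n^{(\omega-1)/2+\eps/2}$. Section \ref{sec:block} proves the following.

\begin{theorem}\label{thm:block}
Let $U<V<W$ have at most $m$ elements each. If $s$ and all active values $G_X$ are known on $U\times V$ and $V\times W$, then the block transition $(U,V,W)$ takes $\tO(m^2\tau)$ time.
\end{theorem}

\subsubsection{Implementation}

Let $N$ be the least power of two with $N\ge n$. The \emph{blocks} are the intervals obtained by repeatedly halving $[1,N]$. The earlier and later halves $U_0,U_1$ of a block $U$ are \emph{siblings}. Indices above $n$ are ignored.

For each pair we keep accumulators $p(i,j)$ and $\widehat H_X(i,j)$, for all active $X$, initially $-\infty$. We call \textsc{Solve}$([1,N],[1,N])$ from Algorithm \ref{alg:main}.

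\begin{algorithm}[H]
\caption{Evaluation of the scheme by block transitions}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Solve}{$U,W$}\Comment{blocks of equal size, with $U=W$ or $U<W$}
 \For{each sibling $V$ of $U$ or of $W$ with $U<V<W$}
  \State perform the block transition $(U,V,W)$
  \State on $U\times W$, set $p\gets\max(p,p^V)$ and $\widehat H_X\gets\max(\widehat H_X,\widehat H_X^V)$ for all active $X$
 \EndFor
 \If{$|U|>1$}
  \For{$(U^*,W^*)=(U_1,W_0),(U_0,W_0),(U_1,W_1),(U_0,W_1)$, in this order}
   \State \textbf{if} $U^*=W^*$ or $U^*<W^*$ \textbf{then} \Call{Solve}{$U^*,W^*$}
  \EndFor
 \ElsIf{$U=\{i\}$ and $W=\{j\}$ with $i<j\le n$}
  \State \Call{Finish}{$i,j$}
 \EndIf
\EndProcedure
\Procedure{Finish}{$i,j$}
 \State \textbf{if} $j=i+1$ \textbf{then} $w(i,j)\gets1$
 \State \textbf{else if} $(i,j)$ is a link \textbf{then} $w(i,j)\gets\max_X\widehat H_X(i,j)-1$
 \State compute $\str(i,j)$ by (\ref{eq:str})
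 \State $s(i,j)\gets\max\{\str(i,j)-1,\ p(i,j)\}$
 \State compute all active $G_X(i,j)$ by (\ref{eq:G}), with $\widehat H$ in place of $H$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm \ref{alg:main} computes $w$, $\str$, $s$ and $G$ correctly.
\end{lemma}
\begin{proof}
\emph{Inputs are ready.} Order blocks of equal size from left to right. If $U\le U'\le W'\le W$ and $(U',W')\ne(U,W)$, then \textsc{Solve}$(U',W')$ ends before \textsc{Solve}$(U,W)$ starts. If the two calls have the same parent, this is the order of the loop. Otherwise their parents satisfy the same condition, and we use induction on the depth.

So $U\times V$ and $V\times W$ are finished before the transition $(U,V,W)$. Likewise, $(i,k)$ and $(k,j)$ are finished before $(i,j)$ whenever $i<k<j$.

\emph{Every split is considered.} Given $i<k<j$, let $V$ be the largest block that contains $k$ but neither $i$ nor $j$. Let $U\ni i$ and $W\ni j$ be the blocks of the same size. Then $U<V<W$, and by maximality the sibling of $V$ is $U$ or $W$. So the transition $(U,V,W)$ is performed before \textsc{Finish}$(i,j)$.

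\emph{Values are correct.} Assume by induction that all earlier pairs are correct. When \textsc{Finish}$(i,j)$ starts, $p(i,j)=\max_{i<k<j}(s(i,k)+s(k,j))$ and $\widehat H_X(i,j)\le H_X(i,j)$. Since $p^V(i,j)\le s(i,j)$ for every $V$, we also have
\[
\widehat H_X(i,j)=H_X(i,j)\quad\text{whenever}\quad H_X(i,j)\ge s(i,j)-6.
\]
For a link with $j>i+1$ we have $H(i,j)=s(i,j)+2$, so $w(i,j)$ is correct by (\ref{eq:wH}). Then $\str(i,j)$ is correct by (\ref{eq:str}), and $s(i,j)$ by Lemma \ref{lem:savings}(b). Replacing $H$ by $\widehat H$ in (\ref{eq:G}) only lowers terms that are below $s(i,j)-6$, which does not change the clipped value.
\end{proof}

\subsubsection{Total running time}

For each block size $m$ there are at most $(N/m)^2$ calls of \textsc{Solve}, each with at most two block transitions. By Theorem \ref{thm:block} they take $\tO(n^2\tau)$ time together. There are $O(\log n)$ block sizes, and each call of \textsc{Finish} takes $O(\log n)$ time. The total is
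\[
\tO(n^2\tau)=O(n^{(3+\omega)/2+\eps}).
\]
The optimal number of pieces is $n-1-w(1,n)$. Lemma \ref{lem:sound} holds for clipped tables too, so a decomposition is recovered in $O(n^2)$ time as in the cubic algorithm. This proves Theorem \ref{thm:main}, given Theorem \ref{thm:block}.

\subsection{Block transitions}\label{sec:block}

We prove Theorem \ref{thm:block} using the following routine, which is established in Section \ref{sec:mul}.

\begin{lemma}\label{lem:mul}
Let $A$ be an $n_1\times n_2$ matrix and $B$ a row-monotone $n_2\times n_3$ matrix, where $n_1,n_2,n_3\le n$ and all entries are integers of absolute value $O(n)$. Then $A\star B$ can be computed in $O((n_1n_2+n_2n_3+n_1n_3)\tau)$ time.
\end{lemma}

\subsubsection{Covering a rule by boxes}

A set $E\subseteq U\times V$ is a \emph{dominance relation} if there are two linear orders on $U\cup V$, with constant-time comparisons, such that a pair $(i,k)\in U\times V$ lies in $E$ exactly when $i$ precedes $k$ in both.

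\begin{lemma}\label{lem:dominance}
For $U<V$, the pairs of $U\times V$ at which a given type is active form a dominance relation.
\end{lemma}
\begin{proof}
Let an arc $I$ have first direction $\varphi$ and last direction $\psi$, so $0\le\psi-\varphi<\pi$. Read angles modulo $2\pi$. The condition $\dir(i,k)\in[\varphi,\varphi+\pi)$ defines a linear order on the vertices: it compares first the coordinate normal to $\varphi$ and then the coordinate along $\varphi$. So does the condition $\dir(i,k)\in(\psi-\pi,\psi]$. Both hold exactly when $\dir(i,k)\in[\varphi,\psi]$, that is, when $\dir(i,k)\in I$. This handles $\In_I$. For $\Out_I$, and for $\Cl_\theta$ with $I=\theta$, reverse both orders.
\end{proof}

A \emph{box} is a non-empty product $U'\times V'\times W'\subseteq U\times V\times W$. Its \emph{area} is $|U'||V'|+|V'||W'|+|U'||W'|$. The next lemma overlays three copies of the standard range tree decomposition (see \cite{BCKO08}).

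\begin{lemma}\label{lem:boxes}
Let $E_1\subseteq U\times V$, $E_2\subseteq V\times W$ and $E_3\subseteq U\times W$ be dominance relations, given as lists of total length $e$ together with their orders. The set
\[
T=\{(i,k,j):(i,k)\in E_1,\ (k,j)\in E_2,\ (i,j)\in E_3\}
\]
can be partitioned into boxes of total area $O(e\log^4n)$ in $\tO(e)$ time.
\end{lemma}
\begin{proof}
Rank the indices that occur in $E_1$ in each of its two orders, writing the ranks with $\ell=\lceil\log_2n\rceil$ bits. Label a pair of $E_1$ by $\lambda=(q,q')$, where $q$ and $q'$ are the longest common prefixes of its two ranks in the first and in the second order.

The pairs with label $\lambda$ form a product $\mathsf L(\lambda)\times\mathsf R(\lambda)$. Here $\mathsf L(\lambda)$ consists of the ranked indices of $U$ whose ranks begin with $q0$ and $q'0$, and $\mathsf R(\lambda)$ of the ranked indices of $V$ whose ranks begin with $q1$ and $q'1$. Each index lies in these sets for at most $\ell^2$ labels. Label $E_2$ and $E_3$ in the same way.

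The triples of $T$ whose three pairs have labels $\lambda_1,\lambda_2,\lambda_3$ form the set
\[
\bigl(\mathsf L(\lambda_1)\cap\mathsf L(\lambda_3)\bigr)\times
\bigl(\mathsf R(\lambda_1)\cap\mathsf L(\lambda_2)\bigr)\times
\bigl(\mathsf R(\lambda_2)\cap\mathsf R(\lambda_3)\bigr).
\]
The non-empty sets of this form are our boxes. Consider the boxes in which a given pair $(i,k)\in E_1$ lies in the product of the first two factors. The pair determines $\lambda_1$, the index $k$ leaves $\ell^2$ choices for $\lambda_2$, and the index $i$ leaves $\ell^2$ choices for $\lambda_3$. So there are at most $\ell^4$ such boxes. The same holds for pairs of $E_2$ and $E_3$, and the total area is at most $e\ell^4$.

To construct the boxes, list for each of the $O(e)$ indices its at most $\ell^4$ pairs of labels. Sorting this list gives all non-empty intersections above. Then, for each pair of $E_1$, try its at most $\ell^4$ choices of $(\lambda_2,\lambda_3)$ and look up the third factor. Remove repeated label triples before writing out the boxes.
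\end{proof}

\subsubsection{Making the tables monotone}

\begin{proof}[Proof of Theorem \ref{thm:block}]
By Lemma \ref{lem:savings}(a), one application of Lemma \ref{lem:mul} computes $p^V$ in $O(m^2\tau)$ time.

List the active types of all pairs in $U\times V$, $V\times W$ and $U\times W$, and sort the list by type. It has $O(m^2\log n)$ entries. We process only the rules $X\to YZ$ for which $X$ is active somewhere in $U\times W$. For such a rule, let $E_1$, $E_2$ and $E_3$ be the pairs in the three products at which $Y$, $Z$ and $X$, respectively, are active. Apply Lemmas \ref{lem:dominance} and \ref{lem:boxes}. Each type occurs in $O(1)$ rules, so the boxes of all rules together have area $\tO(m^2)$ and are found in $\tO(m^2)$ time.

Next we fill in the infinite entries. For every type $Y$, put
\[
\widetilde G_Y(i,k)=\begin{cases}G_Y(i,k)&\text{if this is finite},\\ s(i,k)-11&\text{otherwise.}\end{cases}
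\]
By (\ref{eq:near}), $\widetilde G_Y-s$ always lies in $[-11,4]$. We evaluate these entries only inside boxes.

For a box $U'\times V'\times W'$ of the rule $X\to YZ$, let $A$ be $\widetilde G_Y$ on $U'\times V'$ and let $B$ be $\widetilde G_Z$ on $V'\times W'$, with columns in increasing order of index. As $s$ is row-monotone, a row of $B$ decreases by at most $15$ from one column to the next. Adding $15h$ to the $h$-th column therefore makes $B$ row-monotone, with entries of absolute value $O(n)$. We multiply by Lemma \ref{lem:mul} and subtract $15h$ from the $h$-th column of the result. Over all boxes this takes $\tO(m^2\tau)$ time.

For $X$ active at $(i,j)$, let $M_X(i,j)$ be the largest value obtained for $(i,j)$ from the boxes of rules $X\to YZ$. It is a maximum of terms $\widetilde G_Y(i,k)+\widetilde G_Z(k,j)$ with $k\in V$. The terms without a filled entry are exactly the finite terms of $H^V_X(i,j)$. A term with a filled entry is at most
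\[
s(i,k)+s(k,j)-11+4\le p^V(i,j)-7.
\]
Hence $M_X(i,j)\ge p^V(i,j)-6$ if and only if $H_X^V(i,j)\ge p^V(i,j)-6$, and in that case the two values are equal. Comparing $M_X$ with $p^V-6$ thus gives $\widehat H^V_X$.
\end{proof}

\subsection{Max-plus products for boxes of any shape}\label{sec:mul}

A box may have few columns even though its entries range up to $n$. This is why we need Theorem \ref{thm:monotone} with $\mu>1$.

\begin{proof}[Proof of Lemma \ref{lem:mul}]
Let $d=\min(n_1,n_2,n_3)$ and $a=n_1n_2+n_2n_3+n_1n_3$, so that $n_1n_2n_3\le ad$. Let $L=\lceil4/\eps\rceil$, and let $q\in\{0,\dots,L\}$ be the largest integer with $n^{q/L}\le d$.

If $q=0$, the naive product takes $O(ad)=O(an^{1/L})=O(a\tau)$ time.

Otherwise let $d'=\lceil n^{q/L}\rceil$, so that $d'\le d\le d'n^{1/L}$. Pad all three dimensions to multiples of $d'$ by repeating the last index. This preserves monotonicity and the entries we want, and at most doubles each dimension. The product now splits into $O(ad/d'^3)$ products of $d'\times d'$ matrices.

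Apply Theorem \ref{thm:monotone} to each of them, with $\mu=L/q$ and $\delta=\eps/4$. Only $L$ values of $\mu$ can occur, so the hidden constants depend only on $\eps$. Since $d'^{\mu}=\Theta(n)$, each product takes $O(d'^{\,1+\omega/2}n^{1/2+\eps/4})$ time. Using $\omega\ge2$ and $d'\le n$, the total is
\[
O\Bigl(a\cdot\frac d{d'}\cdot d'^{\,\omega/2-1}\cdot n^{1/2+\eps/4}\Bigr)
=O\bigl(a\cdot n^{1/L+(\omega-1)/2+\eps/4}\bigr)=O(a\tau).\qedhere
\]
\end{proof}

\subsection{General costs}\label{sec:costs}

\begin{proof}[Proof of the $O(n^{2.993})$ bound in Theorem \ref{thm:weighted}]
Let $\clip$ be the identity. Run \textsc{Solve} without $s$ and $p$, with block transitions that compute $H^V_X$ exactly. In \textsc{Finish}, use (\ref{eq:wH}), (\ref{eq:str}) and (\ref{eq:G}). The first two parts of the proof of Lemma \ref{lem:correct} show that this evaluates the scheme correctly.

For a block transition, construct the same boxes as in Section \ref{sec:block} and multiply the restrictions of $G_Y$ and $G_Z$ on each. If the finite entries have absolute value at most $K$, replace $-\infty$ by $-3K-1$, and read results below $-2K$ as $-\infty$. A box with area $a$ and shortest side $d$ splits into $O(a/d^2)$ products of $d\times d$ matrices. By Theorem \ref{thm:real} it takes $O(ad^{\eta-2})=O(an^{\eta-2})$ time.

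A block transition thus takes $\tO(m^2n^{\eta-2})$ time, and the whole algorithm takes $\tO(n^\eta)=O(n^{2.993})$ time.
\end{proof}

\section{Potential speed-ups and future work}\label{sec:future}

\subsection{Potential speed-ups}

Apart from its max-plus products, our algorithm runs in $\tO(n^2)$ time. The total area of all products is also $\tO(n^2)$. Any improvement of the factor $\tau$ in Lemma \ref{lem:mul} therefore passes directly to Theorem \ref{thm:main}. Likewise, any exponent $\eta\ge2$ for real max-plus products gives $\tO(n^\eta)$ time for general costs.

Theorem \ref{thm:monotone} needs structure in only one factor, while both of our factors follow the same superadditive matrix. We do not know whether this allows a faster product.

\subsection{Future work}

Our bound does not decrease with the number $r$ of reflex vertices. A running time of $O(nr^{2-\delta})$ remains open. The difficulty is that the direction trees may split a piece at two convex vertices of $P$, so our scheme keeps states for all pairs of vertices.

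The version with Steiner points also remains open. There, the direction of a cut can depend on a long chain of earlier cuts, and we have no set of $O(n^2)$ directions on which to build the trees. Finally, we know of no conditional lower bound that rules out a near-quadratic algorithm for either version.

\begin{thebibliography}{NPS$^+$25}

\bibitem[ADV$^+$25]{ADVXXZ25} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{SODA}, 2025.

\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BCKO08]{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, third edition, 2008.

\bibitem[BGSV16]{BGSV16} K.~Bringmann, F.~Grandoni, B.~Saha, and V.~Vassilevska Williams. Truly sub-cubic algorithms for language edit distance and RNA-folding via fast bounded-difference min-plus product. In \emph{FOCS}, pages 375--384, 2016.

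\bibitem[CD85]{CD85} B.~Chazelle and D.~P. Dobkin. Optimal convex decompositions. In \emph{Computational Geometry}, pages 63--133. North-Holland, 1985.

\bibitem[CDXZ22]{CDXZ22} S.~Chi, R.~Duan, T.~Xie, and T.~Zhang. Faster min-plus product for monotone instances. In \emph{STOC}, 2022.

\bibitem[D\"ur23]{Dur23} A.~D\"urr. Improved bounds for rectangular monotone min-plus product and applications. \emph{Information Processing Letters}, 181:106358, 2023.

\bibitem[EORW92]{EORW92} D.~Eppstein, M.~Overmars, G.~Rote, and G.~Woeginger. Finding minimum area $k$-gons. \emph{Discrete \& Computational Geometry}, 7:45--58, 1992.

\bibitem[EZ26]{EZ26} I.~Barouch Essayag and A.~L. Zabokritskiy (Yohananov). Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.

\bibitem[Gre83]{Gre83} D.~H. Greene. The decomposition of polygons into convex parts. In \emph{Computational Geometry}, volume 1 of \emph{Advances in Computing Research}, pages 235--259. JAI Press, 1983.

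\bibitem[HM83]{HM83} S.~Hertel and K.~Mehlhorn. Fast triangulation of simple polygons. In \emph{FCT}, pages 207--218, 1983.

\bibitem[HPS$^+$26]{HPSWW26} H.~Hillebrandt, A.~Padalkin, C.~Scheideler, D.~Warner, and J.~Werthmann. Logarithmic-time geodesically convex decomposition in programmable matter. arXiv:2604.16112, 2026.

\bibitem[HT84]{HT84} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem[JPSX26]{JPSX26} C.~Jin, J.~Park, B.~Saha, and Y.~Xu. Deterministic monotone min-plus product and convolution. In \emph{ICALP}, pages 119:1--119:23, 2026. arXiv:2605.07150.

\bibitem[Kei85]{Kei85} J.~M. Keil. Decomposing a polygon into simpler components. \emph{SIAM Journal on Computing}, 14:799--817, 1985.

\bibitem[Kei00]{Kei00} J.~M. Keil. Polygon decomposition. In \emph{Handbook of Computational Geometry}, pages 491--518. Elsevier, 2000.

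\bibitem[KS02]{KS02} J.~M. Keil and J.~Snoeyink. On the time bound for convex decomposition of simple polygons. \emph{International Journal of Computational Geometry \& Applications}, 12(3):181--192, 2002.

\bibitem[Mao21]{Mao21} X.~Mao. Breaking the cubic barrier for (unweighted) tree edit distance. In \emph{FOCS}, 2021.

\bibitem[NPS$^+$25]{NPSVXY25} J.~Nogler, A.~Polak, B.~Saha, V.~Vassilevska Williams, Y.~Xu, and C.~Ye. Faster weighted and unweighted tree edit distance and APSP equivalence. In \emph{STOC}, 2025.

\bibitem[Okh14]{Okh14} A.~Okhotin. Parsing by matrix multiplication generalized to Boolean grammars. \emph{Theoretical Computer Science}, 516:101--120, 2014.

\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem[Val75]{Val75} L.~G. Valiant. General context-free recognition in less than cubic time. \emph{Journal of Computer and System Sciences}, 10(2):308--315, 1975.

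\end{thebibliography}
\end{document}
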